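# Integral Koszul duality for the higher Drinfeld–Kohno algebras of Manin and Vallette

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $k\ge2$, Manin and Vallette constructed an operad of quadratic data generalising the Drinfeld–Kohno Lie algebras. Over $\mathbb Q$, its Koszul dual is the operad of unital $(k-1)$-Gerstenhaber algebras. Khoroshkin proved that its components are Koszul in characteristic zero. We prove both statements over $\mathbb Z$, and hence in every characteristic. We also show that the associated Lie rings are iterated semidirect products of free Lie rings. The skew-symmetric case $k=3$ settles the conjectures of Etingof, Henriques, Kamnitzer and Rains on the integral Lie algebra of the pure cactus group.

## 1. Introduction

Fix $k\ge2$ and put $q=k-1$. For $a\notin K$ write $aK=\{a\}\cup K$. For a finite set $S$, let $\mathfrak t^+(S)$ be the Lie ring with generators $t_I$, for $I\subset S$ and $|I|=k$, and relations

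$$[t_I,t_J]=0\quad(I\cap J=\emptyset),\qquad \Big[t_I,\sum_{i\in I}t_{iK}\Big]=0\quad(|K|=q,\ I\cap K=\emptyset).\tag{1}$$

Let $U^+(S)$ be its enveloping ring. These are the quadratic data $k\text{-}\overline{\mathrm{HG}}$ of Manin and Vallette [MV, §5].

There is also a skew version $U^-(S)$. It is the associative ring with generators $t_{i_1\dots i_k}$, alternating in the indices, and relations (1). Here brackets mean commutators for odd $k$ and anticommutators for even $k$. For odd $k$ it is the enveloping ring of a Lie ring $\mathfrak t^-(S)$ with the same presentation. We speak of the *Lie case* when the sign is $+$ or $k$ is odd.

Let $A^\pm(S)$ be the quadratic dual of $U^\pm(S)$. We write $A^\pm(n)$, and so on, when $S=\{1,\dots,n\}$.

The operad $\mathrm{uGerst}_{k-1}$ is generated by a unital commutative associative product and a symmetric $k$-ary operation $\beta$ of degree 1. The operation $\beta$ is a derivation in each variable, vanishes on the unit, and satisfies the Jacobi relation

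$$\sum_{I\subset B,\ |I|=k}\beta(\beta(x_I),x_{B\setminus I})=0,\qquad |B|=2k-1 .$$

We use this presentation over $\mathbb Z$.

### Previous results

The case $k=2$ is classical. For $k\ge3$ the following was known.

- The main application of the monoidal formalism of [MV] is that the data (1) form an operad, the smallest suboperad of the hypergraph operad, and that over $\mathbb Q$ the Hopf operad $\{A^+(n)^*\}$ is $\mathrm{uGerst}_{k-1}$. The proof of this isomorphism is due to Khoroshkin [Kh].
- Khoroshkin [Kh] also proved, using graph complexes, that all $A^\pm(n)$ are Koszul in characteristic zero. He gave a monomial basis there.
- For $k=3$, the rings $A^-(n-1)$, $U^-(n-1)$ and $\mathfrak t^-(n-1)$ are the rings $\Lambda_n$, $U_n$ and $L_n$ that Etingof, Henriques, Kamnitzer and Rains [EHKR] attach to $\overline M_{0,n}(\mathbb R)$. They proved that $\Lambda_n$ is $\mathbb Z$-free. They conjectured that $U_n$ and $L_n$ are $\mathbb Z$-free (Conjecture 3.3), that $\Lambda_n$ and $U_n$ are Koszul over $\mathbb Z$ (the remark following it), and that $\ker(L_{n+1}\to L_n)$ is a free Lie ring (Conjecture 3.4).
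- Let $\Gamma_n=\pi_1\overline M_{0,n}(\mathbb R)$ be the pure cactus group, and let $\mathcal L_n$ be its lower central series Lie ring modulo 2-torsion. There is a surjection $\psi_n:L_n\to\mathcal L_n$ [EHKR, Theorem 3.9], conjectured there to be bijective.
- Khoroshkin and Willwacher [KW] proved the rational versions of these conjectures. They also state, as a corollary, the freeness of $U_n$ and $L_n$ and the bijectivity of $\psi_n$ over $\mathbb Z[1/2]$. They point out that Conjecture 3.3 asks for $\mathbb Z$.

### New results

Following [EHKR], a connected graded ring with finitely generated free components is *Koszul over $\mathbb Z$* if its reduction modulo every prime is Koszul. Put

$$h_n(z)=\sum_{\mathcal K}z^{|\mathcal K|}\prod_{K\in\mathcal K}\Big(\min K-1+\#\{K'\in\mathcal K:\min K'<\min K<\max K'\}\Big),$$

where $\mathcal K$ runs over all sets of pairwise disjoint $q$-subsets of $\{1,\dots,n\}$. For example, $h_5=1+10z+9z^2$ for $k=3$, and $h_7=1+35z+34z^2$ for $k=4$.

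**Theorem A.** *For all $k\ge2$, all $n$ and both signs, the following hold.*

1. *$A^\pm(n)$ is $\mathbb Z$-free with Hilbert series $h_n(z)$, and has an explicit monomial $\mathbb Z$-basis.*
2. *$A^\pm(n)$ and $U^\pm(n)$ are $\mathbb Z$-free and Koszul over $\mathbb Z$. In the Lie case, $\mathfrak t^\pm(n)$ is $\mathbb Z$-free and $H_m(\mathfrak t^\pm(n);\mathbb Z)\cong A^\pm(n)_m^*$.*
3. *The isomorphism of Hopf operads $\mathrm{uGerst}_{k-1}\cong\{A^+(n)^*\}$ holds over $\mathbb Z$.*
4. *In the Lie case, the kernel of the split surjection $\mathfrak t^\pm(n)\to\mathfrak t^\pm(n-1)$ is a free Lie ring. Its generators are counted by $1-h_n(-z)/h_{n-1}(-z)$.*

**Corollary B.**

1. *$U_n$ and $L_n$ are $\mathbb Z$-free, and $\Lambda_n$ and $U_n$ are Koszul over $\mathbb Z$.*
2. *$\ker(L_{n+1}\to L_n)$ is a free Lie ring, and $\ker(U_{n+1}\to U_n)$ is a free $U_{n+1}$-module.*
3. *$\psi_n:L_n\to\mathcal L_n$ is an isomorphism over $\mathbb Z$.*
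4. *For every odd prime $p$, the algebra $H^*(\overline M_{0,n}(\mathbb R);\mathbb F_p)$ is Koszul, and the map from $\Gamma_n$ to its pro-$p$ completion induces an isomorphism on $\mathbb F_p$-cohomology.*

The proof of Theorem A does not use the characteristic zero results. We construct a Koszul filtration, in the spirit of Conca, Trung and Valla [CTV], from ideals generated by monomials and binomials of degree one. It gives an upper bound on the size of $A^\pm(n)$. A pairing with forests gives the matching lower bound, and this identifies every subquotient of the filtration. Such pairings are used in [EHKR], [MV] and [Kh]. The new ingredient is the family of ideals in §4.

## 2. The algebras

We define $A^\pm(S)$ concretely. Lemma 1 and §5.1 show that this agrees with the definition above.

For $B\subset S$ with $|B|=2k-1$, let $G_B$ be the graph whose vertices are the $k$-subsets of $B$. Two vertices are adjacent when they meet in exactly one point. Let $A^+(S)$ be the exterior algebra over $\mathbb Z$ on generators $\omega_I$ of degree 1, for $|I|=k$, modulo the relations

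- **(R1)** $\omega_I\omega_J=0$ if $|I\cap J|\ge2$;
- **(R2)** $\sum_j\omega_{I_j}\omega_{I_{j+1}}=0$ for every closed walk $(I_j)$ in some $G_B$.

The degree two part is a direct sum. It has one copy of $\mathbb Z$ for each disjoint pair $\{I,J\}$, and one summand $A_B$ for each $B$. The group $A_B$ is the group of 1-chains of $G_B$ modulo cycles. So

$$\partial:\ \omega_I\omega_J\longmapsto[I]-[J]\tag{2}$$

embeds $A_B$ as a direct summand of the free abelian group on the vertices of $G_B$.

For an ordered $k$-tuple $I=(i_1,\dots,i_k)$ put

$$o_I=(e_{i_2}-e_{i_1})\wedge\dots\wedge(e_{i_k}-e_{i_1})\in\Lambda^q\mathbb Z^S .$$

This is alternating in $I$. Let $A^-(S)$ be the subring of $A^+(S)\otimes\Lambda\mathbb Z^S$ generated by the elements $\omega_I\otimes o_I$. The tensor product of rings is taken without signs. These generators commute up to the sign $(-1)^k$ and satisfy (R1). We denote them again by $\omega_I$.

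In the symbols $\omega_{aK}$ and $o_{aK}$, the index $a$ comes first and $K$ is listed in an order independent of $a$. We use two elementary facts.

- For all edges $(I,J)$ of $G_B$, the element $o_I\wedge o_J$ is the same up to sign. It generates the top exterior power of the sum-zero lattice in $\mathbb Z^B$.
- If $I\cap K=\emptyset$, then $o_I\wedge o_{iK}$ does not depend on $i\in I$.

From now on, $A$ and $U$ stand for $A^\pm(S)$ and $U^\pm(S)$, with either sign.

**Lemma 1.** *Let $V=A_1^*$ have basis $t_I$ dual to $\omega_I$. Then $A_2$ is free, and $A_2^*\subset V\otimes V$ is spanned by the relations (1).*

*Proof.* Disjoint pairs give the first family of relations. Since (2) is a split embedding, $A_B^*$ is spanned by the coordinates of the vertices $[I]$. With $K=B\setminus I$, the neighbours of $I$ are the sets $iK$ for $i\in I$. So the coordinate of $[I]$ is $[t_I,\sum_{i\in I}t_{iK}]$. The two facts above give the same computation for $A^-$. ∎

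**Lemma 2.** *Let $K,K'$ be disjoint $q$-subsets of $S$, let $r\in K'$, and put $D=K\cup K'$. Let $W$ be the span of the $\omega_I$ with $I\subset D$.*

*(i) For distinct $x,y\in K$ there are $u,v\in W$ such that, for all $a\notin D$,*
$$\omega_{aK}(\omega_{xK'}-\omega_{yK'})=\omega_{a(K-x+r)}\,u+\omega_{a(K-y+r)}\,v .$$

*(ii) For $x\in K$ there are $u_L\in W$, indexed by the $q$-sets $L$ with $r\in L\subset D$, such that, for all $a\notin D$,*
$$\omega_{aK}(\omega_{xK'}-\omega_{aK'})=\sum_L\omega_{aL}\,u_L .$$

Here $K-x+r$ means $(K\setminus\{x\})\cup\{r\}$.

*Proof.* It suffices to treat one $a$, since we can then apply a transposition $(a\,b)$. Put $B=aD$, and consider first $A^+$.

(i) Put $Z=\{x,y\}\cup(K'\setminus\{r\})$. Take $u=\omega_{xK'}-\omega_Z$ and $v=\omega_Z-\omega_{yK'}$. All six products are edges of $G_B$. The map $\partial$ sends both sides to $[yK']-[xK']$.

(ii) The map $\partial$ sends the left side to $[aK']-[xK']$. So we need a walk from $aK'$ to $xK'$ in which every edge joins some $aL$ with $r\in L$ to a subset of $D$.

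If $|L\cap L'|=q-1$, then $D\setminus(L\cap L')$ is adjacent to both $aL$ and $aL'$. Hence all the vertices $aL$ with $r\in L$ are joined to one another by such walks. They include $aK'$ and $a(K-x+r)$, and the latter is adjacent to $xK'$.

For $A^-$, tensor these identities with $o_{aK}\wedge o_{xK'}$. By the two facts above, the left sides keep their form, and the terms on the right change only by signs. ∎

## 3. Forests and a lower bound

Let $S=\{1,\dots,n\}$. A *forest* is a rooted forest with leaves labelled bijectively by a subset of $S$, in which every internal vertex has $k$ unordered children. "Vertex" means internal vertex. A *node* is a vertex or a leaf, and we identify a node with its set of descendant leaves.

For a vertex $v$, let $m_1(v)<\dots<m_k(v)$ be the minima of its children. The child containing $m_1(v)$ is the *first child*. A forest is *normal* if $m_2(w)<m_k(v)$ whenever a vertex $v$ is the first child of a vertex $w$.

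A $k$-set is *transversal* to $v$ if it consists of one leaf from each child of $v$. Then $v$ is the lowest common ancestor of any two of its elements.

**Lemma 3.** *Let $\varphi$ be a forest with leaf set $S$. Send $\omega_I$ to $\xi_v$ if $I$ is transversal to $v$, and to $0$ if there is no such $v$. This defines a ring homomorphism from $A^+(S)$ to the exterior algebra on the symbols $\xi_v$.*

*Proof.* Two transversals with two common points belong to the same vertex. This gives (R1).

For (R2), suppose that an edge $(I,J)$ of $G_B$ has nonzero image $\xi_v\xi_w$. The vertices $v\ne w$ share a leaf, so we may assume that $v$ is a descendant of $w$. Then $I$ lies in one child of $w$, and $B\setminus I$ has one leaf in each other child. The only $k$-subsets of $B$ with nonzero image are therefore $I$, with image $\xi_v$, and its neighbours, with image $\xi_w$.

So every edge $(I',J')$ of $G_B$ has image $(\delta_{I',I}-\delta_{J',I})\xi_v\xi_w$. These images sum to zero along a closed walk. ∎

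Let $\langle\alpha,\varphi\rangle$ be the coefficient of $\prod_v\xi_v$ in the image of $\alpha$, for some fixed order of the vertices. A monomial pairs to $\pm1$ if transversality matches its factors bijectively with the vertices. Otherwise it pairs to $0$.

To *graft* a $q$-set $K$ of new leaves at a node $X$ is to replace $X$ by a new vertex whose children are $X$ and the elements of $K$. The graft is *regular* if $\min X<\min K$. Regular grafts do not change the numbers $m_j(v)$ of the existing vertices.

Consider grafts of $K_1,\dots,K_m$ at nodes $X_1,\dots,X_m$, starting from isolated leaves and creating vertices $v_1,\dots,v_m$. Put $s_i=\min K_i$. Call the sequence *standard* if all the grafts are regular and $s_1<\dots<s_m$. In that case $K_i=\{m_2(v_i),\dots,m_k(v_i)\}$.

**Lemma 4.** *Every forest arises from exactly one standard sequence. It is normal if and only if each $X_i$ is either a leaf or a vertex $v_j$ with $\max K_j>s_i$.*

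*Proof.* The nodes with a given minimum form a path, and only the largest of them can be a non-first child. So the numbers $m_2(v)$ are distinct.

Let $w$ be the vertex with the largest $m_2$. Its non-first children are leaves, because a vertex $v$ among them would have $m_2(v)>m_1(v)\ge m_2(w)$. Removing $w$ and these leaves undoes a regular graft. Any standard sequence must end with this graft. Induction gives the first claim.

For the second claim, consider the $i$-th graft. If $X_i=v_j$, the new normality condition for the pair $(v_j,v_i)$ is $s_i<\max K_j$. If $X_i$ was the first child of a vertex $u$, the condition for $(v_i,u)$ holds automatically, since $m_2(u)<s_i$. For the same reason, the old condition for $(v_j,u)$ follows from $s_i<\max K_j$. No other condition changes. ∎

For given $K_1,\dots,K_m$, there are $s_i-1+\#\{j<i:\max K_j>s_i\}$ choices for $X_i$. So $h_n(z)$ counts the normal forests with leaf set $S$ by number of vertices.

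For such a forest $\varphi$, put $p_i=X_i$ if $X_i$ is a leaf, and $p_i=\max K_j$ if $X_i=v_j$. Then $p_i\in X_i$ and $p_i\notin K_i\cup\dots\cup K_m$. Define

$$\omega_\varphi=\omega_{p_1K_1}\cdots\omega_{p_mK_m}.$$

**Proposition 5.** *For $A^+$, the matrix $\langle\omega_\varphi,\psi\rangle$ indexed by normal forests is triangular with diagonal entries $\pm1$. For both signs, the $\omega_\varphi$ form a basis of a direct summand of the group $A$.*

*Proof.* The set $p_iK_i$ is transversal to $v_i$, so the diagonal entries are $\pm1$. Define

$$\kappa(\varphi)=(s_1+\dots+s_m,\ |X_1|,\dots,|X_m|),$$

where $|X_i|$ is the number of leaves of $X_i$ at the time of the $i$-th graft. Suppose that $\psi\ne\varphi$ and $\langle\omega_\varphi,\psi\rangle\ne0$. We show that $\kappa(\psi)>\kappa(\varphi)$ lexicographically.

Let $w$ be the vertex of $\psi$ matched with $p_mK_m$. Each $x\in K_m$ lies in no other set $p_iK_i$, but it lies in every transversal to its parent. Hence its parent is $w$. Remove $w$ and $K_m$, and repeat. This shows that $\psi$ is obtained by grafting $K_1,\dots,K_m$ in turn at nodes $Y_i$ containing $p_i$. Call the resulting vertices $w_i$.

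All leaves added after step $i$ exceed $s_i$. So in $\psi$ we have $m_2(w_i)=s_i$ if the $i$-th graft is regular, and $m_2(w_i)>s_i$ otherwise. If some graft is irregular, the first entry of $\kappa(\psi)$ is therefore larger than that of $\kappa(\varphi)$.

If all the grafts are regular, they form the standard sequence of $\psi$. Take the first $i$ with $Y_i\ne X_i$. Both are nodes of the same forest, both contain $p_i$, and both have minimum less than $s_i$.

The node $X_i$ is the smallest node with these properties. This is clear if $X_i$ is a leaf. If $X_i=v_j$, then $p_i>s_i$, so no earlier graft took place at the leaf $p_i$, and it is still a child of $v_j$. Hence $|Y_i|>|X_i|$, and the matrix is triangular.

This proves the statement for $A^+$. The monomial $\omega_\varphi$ in $A^-$ is the monomial in $A^+$ tensored with the wedge of the vectors $e_x-e_{p_i}$, for $x\in K_i$. These vectors are part of a basis of $\mathbb Z^S$, so their wedge is primitive. The statement for $A^-$ follows. ∎

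## 4. The Koszul filtration

### 4.1 A counting function

For a finite linearly ordered set $N$ and a function $c:N\to\mathbb Z$, put

$$h(N,c)=\sum_{\mathcal K}z^{|\mathcal K|}\prod_{K\in\mathcal K}w_{\mathcal K}(\min K),$$
$$w_{\mathcal K}(s)=c(s)+\#\{x\in N:x<s\}+\#\{K'\in\mathcal K:\min K'<s<\max K'\}.$$

Here $\mathcal K$ runs over the sets of pairwise disjoint $q$-subsets of $N$. Thus $h(S,0)=h_n$.

For a $q$-set $K\subset N$ and $r\in N\setminus K$, define

$$\epsilon_K(r)=\#\{x\in K:x<r\}+\mathbf 1_{r<\max K},\qquad
c_K(r)=\begin{cases}c(r),&r<\min K,\\ c(r)+\epsilon_K(r),&r>\min K.\end{cases}$$

**Lemma 6.** *(a) If $s=\min N$ and $c(s)=0$, then $h(N,c)=h(N\setminus\{s\},c+1)$.*

*(b) For any $s\in N$, with $\delta_s$ the indicator function of $s$,*
$$h(N,c)-h(N,c-\delta_s)=z\sum_{\min K=s}h(N\setminus K,c_K).$$

*Proof.* (a) A block containing $s$ has weight $0$. For the other blocks, deleting $s$ is compensated by adding 1 to $c$.

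(b) Only families containing a block $K$ with minimum $s$ contribute to the difference, and the weight of that block drops by 1. For another block with minimum $r$, the contribution of $K$ to its weight is exactly $c_K(r)-c(r)$. ∎

### 4.2 States and moves

Introduce an extra symbol $0$, and put $\omega_{0K}=0$. The identities of Lemma 2 then hold trivially for $a=0$.

A *state* $\sigma$ consists of a decomposition $S=T\sqcup N$, a linear order on $N$, and an equivalence relation $\sim_s$ on $T\sqcup\{0\}$ for each $s\in N$. We require that

$$a\sim_s b\ \text{ and }\ r<s\quad\Longrightarrow\quad a\sim_r b .$$

Let $\mathfrak a(\sigma)\subset A$ be the ideal generated by

- **(G1)** the $\omega_I$ with $|I\cap T|\ge2$;
- **(G2)** the differences $\omega_{aK}-\omega_{bK}$, where $K\subset N$, $|K|=q$ and $a\sim_{\min K}b$.

Put $Q(\sigma)=A/\mathfrak a(\sigma)$. Let $c(s)$ be the number of classes of $\sim_s$ minus one, and put $h(\sigma)=h(N,c)$.

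A state with $T=\emptyset$ is *initial*. It has $Q=A$ and $h=h_n$. The state with $T=S$ is *final*. It has $Q=\mathbb Z$ and $h=1$. There are two kinds of move $\sigma\to\sigma'$.

**Promotion.** Suppose that $s=\min N$ and $\sim_s$ has one class. Move $s$ to $T$, as a singleton class in every remaining relation. The ideal does not change: the elements (G2) with $s\in K$ span the $\omega_{aK}$ with $a\in T$ and $s\in K$, and these are exactly the new elements (G1). By Lemma 6(a), $h$ does not change either.

**Merge.** Suppose that $a\not\sim_s b$, but $a\sim_r b$ for all $r<s$. Unite the classes of $a$ and $b$ in $\sim_s$.

Every non-final state admits a move at $s=\min N$, and such moves lead to the final state.

Every state can also be reached from an initial state. Order $S$ with $T$ first, and use moves at the minimum until all of $T$ has been promoted. All the relations are now discrete. Then build the required relations $\sim_s$ by merges, in increasing order of $s$.

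Consequently, *every state and every move lies on a chain of moves from an initial state to the final state.*

### 4.3 The effect of a merge

Fix a merge $\sigma\to\sigma'$ of $a$ and $b$ at $s$. For a $q$-set $K\subset N$ with $\min K=s$, define a state $\sigma_K$ on the decomposition $(T\cup K)\sqcup(N\setminus K)$. Its relation at $r$ extends $\sim_r$ as follows.

- If $r<s$, add all of $K$ to the common class of $a$ and $b$.
- If $r>s$, make each $x\in K$ with $x<r$ a singleton class. Make $\{x\in K:x>r\}$ one further class, if it is nonempty.

These relations become finer as $r$ increases, so $\sigma_K$ is a state. Its class-counting function is $c_K$. By Lemma 6(b),

$$h(\sigma)=h(\sigma')+z\sum_{\min K=s}h(\sigma_K).\tag{3}$$

For $q$-sets $L\subset N$ put $y_L=\omega_{aL}-\omega_{bL}$. List the sets $K$ with minimum $s$ in lexicographic order as $K^1,\dots,K^\ell$, and put

$$\mathfrak a_j=\mathfrak a(\sigma)+(y_{K^1},\dots,y_{K^j}).$$

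Then $\mathfrak a_0=\mathfrak a(\sigma)$ and $\mathfrak a_\ell=\mathfrak a(\sigma')$.

**Lemma 7.** *For $K=K^j$ we have $y_K\,\mathfrak a(\sigma_K)\subset\mathfrak a_{j-1}$. Hence multiplication by $y_K$ gives a surjection of graded right $A$-modules*

$$Q(\sigma_K)(-1)\twoheadrightarrow\mathfrak a_j/\mathfrak a_{j-1}.\tag{4}$$

*Proof.* Work modulo $\mathfrak a_{j-1}$. We have $y_L\equiv0$ for every $L\subset N$ lexicographically smaller than $K$. If $\min L=s$, this is the definition of $\mathfrak a_{j-1}$. If $\min L<s$, it holds because $a\sim_{\min L}b$.

*Generators (G1).* Let $|I\cap(T\cup K)|\ge2$. It suffices to show that $\omega_{tK}\omega_I\in\mathfrak a(\sigma)$ for all $t\in T$. This is clear if $|I\cap T|\ge2$ or $|I\cap tK|\ge2$.

Otherwise $I\cap K=\{x\}$ and $I\cap T=\{t'\}$ with $t'\ne t$. Put $K'=I\setminus\{x\}$. Lemma 2(ii), with $r=t'$, gives

$$\omega_{tK}\omega_{xK'}=\omega_{tK}\omega_{tK'}+\sum_{L\ni t'}\omega_{tL}u_L .$$

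Each term on the right has a factor whose index contains both $t$ and $t'$. So it lies in $\mathfrak a(\sigma)$.

*Generators (G2).* Let $K'\subset N\setminus K$ have minimum $r$. Differences indexed by two elements of $T\sqcup\{0\}$ already lie in $\mathfrak a(\sigma)$.

If $r>s$, it remains to consider $\omega_{xK'}-\omega_{x'K'}$ with $x,x'\in K$ both larger than $r$. Subtracting the identities of Lemma 2(i) for $a$ and $b$ gives

$$y_K(\omega_{xK'}-\omega_{x'K'})=y_{K-x+r}\,u+y_{K-x'+r}\,v\equiv0,$$

since both index sets on the right are lexicographically smaller than $K$.

If $r<s$, it remains to consider $\omega_{xK'}-\omega_{aK'}$ with $x\in K$. Here $\omega_{aK'}\equiv\omega_{bK'}$, so Lemma 2(ii) gives

$$y_K(\omega_{xK'}-\omega_{aK'})\equiv\omega_{aK}(\omega_{xK'}-\omega_{aK'})-\omega_{bK}(\omega_{xK'}-\omega_{bK'})=\sum_{L\ni r}y_Lu_L\equiv0,$$

since $\min L\le r<s$. ∎

### 4.4 Exactness and linear resolutions

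For a field $F$, a subscript $F$ denotes extension of scalars.

**Theorem 8.** *Every $Q(\sigma)$ is $\mathbb Z$-free with Hilbert series $h(\sigma)$, and every map (4) is an isomorphism. For every field $F$, the group $\operatorname{Tor}^{A_F}_i(Q(\sigma)_F,F)$ is concentrated in degree $i$.*

*Proof.* Write $h(\sigma)_m$ for the coefficient of $z^m$.

First, the abelian group $Q(\sigma)_m$ can be generated by $h(\sigma)_m$ elements. We use induction on $(|N|,\sum_s c(s))$, ordered lexicographically. The claim is clear for the final state. For any other state, apply a move. A promotion changes neither $Q$ nor $h$. For a merge, use (3) and (4).

Now take any chain from an initial state to the final state, and refine each merge by the ideals $\mathfrak a_j$. This filters $A$. The top quotient is $\mathbb Z$, and the other subquotients are the targets of the maps (4). By (3), the bounds on their numbers of generators add up to $h_n$.

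Proposition 5 shows that the ranks of the components of $A$ are at least the coefficients of $h_n$. So every bound is attained by the rank of the corresponding subquotient.

If an abelian group with $d$ generators maps onto a group of rank $d$, then it is free and the map is bijective. Hence all the maps (4) on the chain are isomorphisms of free abelian groups. Each $Q(\sigma)$ on the chain is an iterated extension of the later subquotients. So it is free, with Hilbert series $h(\sigma)$. Every state and every move lies on such a chain, so the first sentence is proved.

We now have exact sequences of $\mathbb Z$-free modules

$$0\to Q(\sigma_K)(-1)\to A/\mathfrak a_{j-1}\to A/\mathfrak a_j\to0 .$$

They remain exact over $F$. Omitting the subscripts $F$, they give exact sequences

$$\operatorname{Tor}_i(A/\mathfrak a_{j-1},F)\to\operatorname{Tor}_i(A/\mathfrak a_j,F)\to\operatorname{Tor}_{i-1}(Q(\sigma_K),F)(-1).$$

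We prove the last claim by induction on $i$, for all states at once. It is clear for $i=0$. For $i>0$, the right-hand term lies in degree $i$ by induction. So concentration of $\operatorname{Tor}_i$ in degree $i$ passes from each quotient in a chain to the next. It holds at the start, because $\operatorname{Tor}_i(A,F)=0$. ∎

## 5. Proof of Theorem A

We use standard facts about Koszul algebras over a field [PP, Chapter 2]. The quadratic dual of a Koszul algebra is Koszul. The two Hilbert series satisfy $H(z)H^!(-z)=1$. The Koszul complex resolves the trivial module.

### 5.1 Parts 1 and 2

Theorem 8 for an initial state shows that $A$ is free with Hilbert series $h_n$. By Proposition 5, the monomials $\omega_\varphi$ are a basis.

Theorem 8 for the final state shows that $A_F$ is Koszul for every field $F$. Consider the natural surjection onto $A$ from the ring defined by the quadratic relations of $A$. It is an isomorphism over every field, and $A$ is free, so it is an isomorphism. Thus $A$ is quadratic over $\mathbb Z$. By Lemma 1 it is the quadratic dual of $U$. This proves part 1.

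By Lemma 1, $U_F$ is the quadratic dual of $A_F$. So it is Koszul, with Hilbert series $1/h_n(-z)$ independent of $F$. A finitely generated abelian group with the same dimension over $\mathbb Q$ and over every $\mathbb F_p$ is free. Therefore $U$ is free, and it is Koszul over $\mathbb Z$.

In the Lie case, $U_F$ is the enveloping algebra of $\mathfrak t_F$. The Poincaré–Birkhoff–Witt theorem gives

$$\prod_{m\ge1}(1-z^m)^{\dim(\mathfrak t_F)_m}=h_n(-z).$$

These dimensions are therefore independent of $F$, and $\mathfrak t$ is $\mathbb Z$-free.

In each positive degree, the Koszul complex $U\otimes A^*$ is a finite complex of finitely generated free groups. It is exact modulo every prime, hence exact. So $H_m(\mathfrak t;\mathbb Z)=\operatorname{Tor}^U_m(\mathbb Z,\mathbb Z)=A_m^*$. This proves part 2.

### 5.2 Part 3

Let $\mathrm{Gra}^k(S)$ be the exterior algebra over $\mathbb Z$ on the $t_I$. As a coalgebra, it is dual to the exterior algebra on the $\omega_I$. These coalgebras form the hypergraph operad of [MV]. Inserting a set $S'$ at an input $*$ is given by the ring homomorphism that sends $t_{*K}$ to $\sum_{x\in S'}t_{xK}$ and fixes the other generators.

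The coalgebra $A^+(S)^*\subset\mathrm{Gra}^k(S)$ is the annihilator of the ideal generated by (R1) and (R2). It is the integral form of the quadratic coalgebra of [MV].

Define $\Phi:\mathrm{uGerst}_{k-1}\to\mathrm{Gra}^k$ by sending the unit and the product to $1$, and $\beta$ to $t_{\{1,\dots,k\}}$. The unit, associativity and Leibniz relations are immediate. The Jacobi relation maps to the sum of $t_Jt_I$ over all ordered edges of $G_B$, which is zero.

A forest $\varphi$ defines an operation, up to sign: put $\beta$ at each vertex and multiply the trees. Its image is

$$\Phi(\varphi)=\pm\prod_v\ \sum_{I\text{ transversal to }v}t_I=\pm\langle-,\varphi\rangle\in A^+(S)^* .$$

By the unit, associativity and Leibniz relations, forests span $\mathrm{uGerst}_{k-1}(S)$ over $\mathbb Z$. We claim that normal forests suffice.

A violation of normality is a subexpression

$$\beta(\beta(X_1,\dots,X_k),X_{k+1},\dots,X_{2k-1}),\qquad \min X_1<\dots<\min X_{2k-1}.$$

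The Jacobi relation rewrites it as a signed sum of the terms whose inner index set is not $\{1,\dots,k\}$. In such a term, let $j\le k$ be the least index missing from the inner set. The leaf $\min X_j$ moves one step closer to the root, and all smaller leaves keep their depth. So the vector of leaf depths decreases lexicographically, and the rewriting terminates.

By Proposition 5 and part 1, $\Phi$ sends the normal forests to a $\mathbb Z$-basis of $A^+(S)^*$. Hence $\Phi$ is an isomorphism onto $\{A^+(S)^*\}$. The images of the unit and the product are group-like, and the image of $\beta$ is primitive. This is the Hopf structure of [MV].

### 5.3 Part 4

Write $S=\{a\}\sqcup S'$, ordered with $a$ first. Let $A'$, $U'$ and $\mathfrak t'$ be the objects attached to $S'$. Killing the generators whose index contains $a$ defines retractions onto them. Thus $A=A'\oplus M$, where $M$ is the ideal generated by the $\omega_{aK}$. Similarly $\mathfrak t=\mathfrak n\rtimes\mathfrak t'$, where $\mathfrak n$ is the kernel.

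*Step 1: $M$ has a linear resolution over $A'$.* By (R1) and Lemma 2(ii), every product $\omega_{aK}\omega_{aK'}$ lies in $\sum_L\omega_{aL}A'$. So the $\omega_{aK}$ generate $M$ as an $A'$-module. Filter $M$ by adjoining these generators in lexicographic order.

Let $\tau_K$ be the state on $S'$ with $T=K$ in which $\sim_r$ identifies the elements of $\{x\in K:x>r\}$ and nothing else. Its class-counting function is $\epsilon_K$. By (R1) and Lemma 2(i), the subquotient generated by $\omega_{aK}$ is killed by $\mathfrak a(\tau_K)$. So it is a quotient of $Q(\tau_K)(-1)$.

By Lemma 6(a), the Hilbert series of $M$ is $h(S',1)-h(S',0)$. Pass from the function $0$ to the function $1$ by raising one value at a time, in increasing order of the argument.

At the step $s$, apply Lemma 6(b) to the indicator function $c$ of $\{r\le s\}$. For $\min K=s$ we then have $c_K=\epsilon_K$, because $\epsilon_K(r)=1$ for $r<s$. Summing over $s$ gives

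$$h(S',1)-h(S',0)=z\sum_Kh(\tau_K).$$

By Theorem 8 and comparison of ranks, the subquotients are exactly the modules $Q(\tau_K)(-1)$. Hence, for every field $F$,

$$\operatorname{Tor}^{A'_F}_i(A_F,F)\ \text{ is concentrated in degrees } i \text{ and } i+1.\tag{5}$$

*Step 2: $\mathfrak n_F$ is free.* Work over $F$. By Poincaré–Birkhoff–Witt, $U$ is free over $U(\mathfrak n)$, and $F\otimes_{U(\mathfrak n)}U=U'$. Hence $H_j(\mathfrak n)=\operatorname{Tor}^U_j(U',F)$.

The Koszul resolution of $F$ over $U$ computes this as the homology of $U'\otimes A^*$, with differential $\sum_{I\subset S'}t_I\otimes\omega_I$. The graded dual of this complex is $A\otimes_{A'}(A'\otimes U'^*)$. It computes $\operatorname{Tor}^{A'}(A,F)$, since $A'$ is Koszul. Comparing degrees gives

$$H_j(\mathfrak n)_d^*\cong\operatorname{Tor}^{A'}_{d-j}(A,F)_d .$$

By (5), $H_2(\mathfrak n_F)=0$. A positively graded Lie algebra over a field with $H_2=0$ is free. The Hilbert series of $U(\mathfrak n_F)$ is $h_{n-1}(-z)/h_n(-z)$. So the generators of $\mathfrak n_F$ are counted by $1-h_n(-z)/h_{n-1}(-z)$.

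*Step 3: $\mathfrak n$ is free.* This count does not depend on $F$, so $\mathfrak n/[\mathfrak n,\mathfrak n]$ is $\mathbb Z$-free. Lift a homogeneous basis of it to $\mathfrak n$. The free Lie ring on the lifts maps onto $\mathfrak n$, and the map is bijective over $\mathbb Q$. Free Lie rings are torsion-free, so the map is an isomorphism. ∎

## 6. Proof of Corollary B

Take $k=3$. The presentation in [EHKR, Proposition 3.1] gives $U_n=U^-(n-1)$ and $L_n=\mathfrak t^-(n-1)$. The ring $\Lambda_n$ is quadratic and $\mathbb Z$-free, with quadratic dual $U_n$ [EHKR, Theorem 2.4 and Proposition 3.1]. So $\Lambda_n=A^-(n-1)$.

**Part 1** is Theorem A(2).

**Part 2.** The kernel $\mathfrak n$ of $L_{n+1}\to L_n$ is a free Lie ring by Theorem A(4). So the augmentation ideal $U(\mathfrak n)_+$ is a free $U(\mathfrak n)$-module. All the Lie rings involved are $\mathbb Z$-free, so Poincaré–Birkhoff–Witt applies over $\mathbb Z$. It identifies $\ker(U_{n+1}\to U_n)$ with $U_{n+1}\otimes_{U(\mathfrak n)}U(\mathfrak n)_+$, which is a free $U_{n+1}$-module.

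**Part 3.** The map $\psi_n$ is surjective by [EHKR, Theorem 3.9], and $\psi_n\otimes\mathbb Q$ is injective by [KW]. So its kernel is torsion. It is zero because $L_n$ is $\mathbb Z$-free.

**Part 4.** By [EHKR, Theorem 2.13], which rests on Rains [R], $\Lambda_n$ is the integral cohomology ring of $\overline M_{0,n}(\mathbb R)$ modulo 2-torsion. This manifold is aspherical, by a theorem of Davis, Januszkiewicz and Scott (see [EHKR, Theorem 2.6]). For odd $p$ we therefore have

$$H:=H^*(\Gamma_n;\mathbb F_p)=H^*(\overline M_{0,n}(\mathbb R);\mathbb F_p)=\Lambda_n\otimes\mathbb F_p .$$

This algebra is Koszul by part 1.

Let $\widehat H$ be the continuous $\mathbb F_p$-cohomology of the pro-$p$ completion. As for any finitely generated group, $\widehat H\to H$ is bijective in degree 1 and injective in degree 2. So the quadratic relations of $H$ hold in $\widehat H$. It follows that the subalgebra generated by $\widehat H^1$ maps isomorphically onto $H$ and contains $\widehat H^2$.

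Positselski and Vishik [PV] prove that the cohomology algebra of a pro-$p$ group is quadratic under three conditions:

- degree 2 is generated by degree 1;
- the subalgebra generated by degree 1 has no new relations in degree 3;
- the quadratic algebra defined by degrees 1 and 2 is Koszul.

All three hold here. So $\widehat H$ is generated in degree 1, and $\widehat H\cong H$. ∎
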